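# A one-step extremal proof of the $3^d$ theorem for lattice width directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draisma, McAllister and Nill proved that a full-dimensional subset of $\mathbb R^d$ has at most $3^d-1$ lattice width directions, with equality exactly when its closed convex hull is a regular lattice cross-polytope. The hard part is the equality case of Minkowski's $3^d$-theorem. We give a short, self-contained proof of both results. It rests on a single extremal choice: in an open half-space, take a lattice point that lies on as few facets as possible. It needs no induction, volume argument or tiling theorem.

## 1. The results and their history

Let $d\ge1$. The *width* of a non-empty set $S\subseteq\mathbb R^d$ with respect to a linear form $v$ is
$$w(v)=\sup_{p,q\in S}v(p-q)\in[0,\infty].$$
The *lattice width* of $S$ is the infimum of $w$ over the non-zero elements of the dual lattice $(\mathbb Z^d)^*$. If it is finite, the elements attaining it are the *lattice width directions*. If it is infinite, there are none.

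Let $e_1,\dots,e_d$ be any basis of $\mathbb Z^d$. A *regular lattice cross-polytope* is a set $c+\lambda\operatorname{conv}\{\pm e_1,\dots,\pm e_d\}$ with $c\in\mathbb R^d$ and $\lambda>0$. A *lattice cube* is a set $\{\sum t_ie_i:|t_i|\le1\}$.

**Theorem 1** ([1, Theorem 1.1]). *A set $S\subseteq\mathbb R^d$ of affine dimension $d$ has at most $3^d-1$ lattice width directions. Equality holds if and only if the closed convex hull of $S$ is a regular lattice cross-polytope.*

**Theorem 2** ([1, Theorem 1.2]). *Let $K=-K\subseteq\mathbb R^d$ be a convex set such that $0$ is the only lattice point in its relative interior. Then $|K\cap\mathbb Z^d|\le3^d$. Equality holds if and only if $K$ is a lattice cube.*

Neither $S$ nor $K$ is assumed to be closed or bounded.

### Previous work

The inequality in Theorem 2 is due to Minkowski [4, §31]. Nill [5] settled its equality case for reflexive polytopes. González Merino and Henze [2] later generalized Theorem 2 to bodies with any number of interior lattice points.

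The simplest earlier proofs that I know are those of Draisma, McAllister and Nill [1]. (Numbering and comparisons refer to the arXiv version.) They deduce Theorem 1 from Theorem 2, and prove the equality case of Theorem 2 in two ways.

* The first proof [1, §3] compares volumes to tile $3K$ by translates of $K$. It invokes a theorem of Groemer [3] to conclude that $K$ is a parallelepiped. It then identifies the lattice by an induction on the tiling.
* The second proof [1, §4] is self-contained. An induction on the dimension of faces, started by Minkowski's bound $2^{d+1}-1$, produces one facet with a lattice point in its relative interior. A further case analysis shows that the polytope is a prism over this facet. A second induction, on $d$, finishes the proof.

### What is new

The theorems are not new; the contribution is the proof. Its new ingredient is the Claim in Section 2, which is used twice. The first use gives a relative interior lattice point in *every* facet. The second shows that these points are dual to the facet normals, so that the polytope is a cube. This replaces Groemer's theorem in the first proof. It also replaces both inductions, both case analyses, the bound $2^{d+1}-1$ and the prism decomposition in the second.

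The deduction of Theorem 1 is shorter too. Using a sublevel set of $w$ makes the reduction to bounded sets and the auxiliary results of [1, §2] unnecessary. One $\ell_1$-identity replaces the system of coordinate inequalities used there.

Step 1 below is borrowed and is reproved in full. It consists of Minkowski's reduction modulo $3$ and its consequence (1), which was observed in [1, Lemma 4.2]. The idea of looking for lattice points inside facets comes from [5] and [1].

Besides the description of a polytope by its vertices and facets, we use only three textbook facts:

* If $K=-K$ is convex and $0\le t<1$, then $tK$ lies in the relative interior of $K$.
* A convex set has a supporting hyperplane at each boundary point.
* A compact convex set is determined by its support function.

## 2. Proof of Theorem 2

**Step 1: residues modulo 3.** Put $A=K\cap\mathbb Z^d$. If $x,y\in A$ are congruent modulo $3$, then $(x-y)/3$ is a lattice point of $\frac23K$, so $x=y$. Hence $|A|\le3^d$. Lattice cubes attain this bound.

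Now suppose that $|A|=3^d$. Then $A$ meets every residue class modulo $3$. Choosing $z\equiv-x-y$ and using convexity, we obtain:
$$\text{for all }x,y\in A\text{ there is }z\in A\text{ with }\tfrac13(x+y+z)\in A.\tag{1}$$
Also, $A$ spans $\mathbb R^d$, because vectors congruent to the standard basis vectors have determinant $\equiv1\pmod 3$.

Thus $P=\operatorname{conv}A\subseteq K$ is a $d$-dimensional polytope with $P=-P$. Write its facet inequalities as $u\le1$, where $u$ runs through a finite set $U=-U$ of linear forms. For $x\in A$, record the facets through $x$ by
$$T(x)=\{u\in U:u(x)=1\}.$$
A non-zero point of $A$ is not interior to $K$, and hence not interior to $P$. Therefore
$$|T(x)|\ge1\quad\text{for all }x\in A\setminus\{0\}.\tag{2}$$

**Step 2: the extremal choice.**

**Claim.** *Let $u\in U$. If $x$ minimizes $|T(x)|$ among the points of $A$ with $u(x)>0$, then $T(x)=\{u\}$.*

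*Proof.* Let $F$ be the facet of $P$ on which $u=1$, and let $y$ be any vertex of $F$. Then $y\in A$, so by (1) there is $z\in A$ with $m=\frac13(x+y+z)\in A$. Since $u(y)=1$ and $u(z)\ge-1$, we have $u(m)\ge u(x)/3>0$. An average of three numbers that are at most $1$ equals $1$ only if all three do, so
$$T(m)\subseteq T(x)\cap T(y).$$
The minimality of $|T(x)|$ now gives $T(x)=T(m)\subseteq T(y)$. Thus every facet through $x$ contains all vertices of $F$, and so equals $F$. By (2), there is a facet through $x$. This proves the Claim. $\square$

**Step 3: reading off the cube.** Write $U=\{\pm u_1,\dots,\pm u_n\}$, where $|U|=2n$. Each $u_i$ is positive somewhere on $A$, so the Claim gives $b_i\in A$ with $T(b_i)=\{u_i\}$.

Suppose that $u\in U$ and $u(b_i)>0$. Since $|T(b_i)|=1$, (2) shows that $b_i$ is a minimizer for $u$ as well. The Claim then gives $u=u_i$. So for $j\ne i$, neither $u_j$ nor $-u_j$ is positive at $b_i$. That is,
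$$u_j(b_i)=\delta_{ij}.$$
Hence the $u_j$ are linearly independent. They span the dual space because $P$ is bounded. So $n=d$, the $b_i$ form the dual basis, and
$$P=\Big\{\sum t_ib_i:|t_i|\le1\Big\}.$$

By rounding coordinates, every lattice point differs from an integer combination of the $b_i$ by a lattice point of $\frac12P$, and this point must be $0$. So the $b_i$ form a basis of $\mathbb Z^d$, and $P$ is a lattice cube.

Finally, $K$ has a supporting hyperplane at its boundary point $b_i$. This hyperplane supports the cube $P$ at the centre of a facet, so it is $\{u_i=1\}$. By symmetry, $|u_i|\le1$ on $K$ for every $i$. Hence $K=P$. $\blacksquare$

## 3. Proof of Theorem 1

Replacing $S$ by its closed convex hull does not change $w$, so assume that $S$ is closed and convex.

If $S=c+\lambda\operatorname{conv}\{\pm e_1,\dots,\pm e_d\}$ is a regular lattice cross-polytope, then $w(v)=2\lambda\max_i|v(e_i)|$. Its lattice width directions are therefore the $3^d-1$ non-zero forms with all $v(e_i)\in\{-1,0,1\}$.

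**The bound.** For general $S$, we may assume that a lattice width direction exists. Since $S$ lies in no hyperplane, $w(v)>0$ for all $v\neq0$. So the lattice width is positive and finite, and we scale $S$ to make it $2$.

The function $w$ is even, convex and positively homogeneous. Hence
$$K=\{v\in(\mathbb R^d)^*:w(v)\le2\}$$
is convex and symmetric. Its non-zero lattice points are exactly the lattice width directions. No such point $v$ lies in the relative interior of $K$, because $w(tv)=2t>2$ for $t>1$. By Theorem 2, there are at most $3^d-1$ of them.

**Equality.** Suppose that there are exactly $3^d-1$. By Theorem 2, $K$ is a lattice cube in the dual space. This means that $K=\{v:\max_i|v(e_i)|\le1\}$ for some basis $e_1,\dots,e_d$ of $\mathbb Z^d$. By homogeneity,
$$w(v)=2\max_i|v(e_i)|\quad\text{for all }v.$$
In particular $S$ is bounded, and hence compact.

Let $\|\cdot\|_1$ be the $\ell_1$-norm in the basis $e_1,\dots,e_d$, with unit ball $B=\operatorname{conv}\{\pm e_1,\dots,\pm e_d\}$. The two sides of the last display are the support functions of $S-S$ and of $2B$. Therefore
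$$S-S=2B.$$
Since $2e_1\in S-S$, there is a point $c$ with $c\pm e_1\in S$. For every $p\in S$,
$$\|p-c\|_1+1=\max_{\pm}\|p-(c\pm e_1)\|_1\le2,$$
so $S\subseteq c+B$.

For each $i$, some two points of $S$ differ by $2e_i$. The only two points of $c+B$ that do so are $c+e_i$ and $c-e_i$. Thus $S$ contains all vertices of $c+B$, and $S=c+B$. $\blacksquare$
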